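# The gluon coefficient in the IR-renormalon model of structure functions

Claude

*Autonomous unpublished manuscript*

> We calculate the leading infrared renormalon of the gluon coefficient functions of $F_2$ and $F_L$, at the first order of the large-$N_F$ expansion at which it exists. It is a double pole. We obtain its residue in closed form for all $x$, together with the $C_F$ part of the accompanying simple pole. The gluon coefficient of the renormalon model has so far been either neglected or guessed by deconvolution, and neither choice reproduces this result.

Power corrections to deep inelastic scattering involve twist-4 matrix elements that are still poorly known. The renormalon model estimates their $x$-dependence from the power-like ambiguity of the perturbative series for the twist-2 coefficient functions. Maul, Stein, Schäfer and Mankiewicz [1] compared it with data on $F_2$, $F_3$ and $F_L$, and found the right shape with a magnitude two to three times too small. Only the non-singlet coefficients [2] were then available. They therefore replaced the singlet coefficient $P_S$ by the non-singlet one and set the gluon coefficient $P_G$ to zero.

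The cancellation of the non-singlet ambiguity against twist 4 has since been verified [3]. The coefficient $P_S$ was calculated by Stein et al. [4] and by Smye [5]. For $P_G$, Ref. [4] adopted an ansatz from fragmentation [6], in which the pure-singlet coefficient is deconvoluted with the splitting function $P_{gq}$. The graphs with external gluons lie one order beyond the leading gluon term in the flavour expansion [3,7], and to our knowledge their renormalon has not been calculated. We do so here, combining an explicit calculation with the familiar idea that the renormalization group constrains renormalon singularities [7,8].

Let $F_2=F_T+F_L$. For even $N\ge2$ the singlet moments are

$$\int_0^1dx\,x^{N-2}F_i=\langle e^2\rangle\,\big[C_{S,i}\,\Sigma_N(\mu)+C_{G,i}\,G_N(\mu)\big],\qquad i=T,L, \tag{1}$$

with $\overline{\rm MS}$ quark and gluon densities. We keep the graphs in which both photons couple to the same quark line. The others are proportional to $\sum e_q$, which vanishes for the three flavours used in [1].

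Put $a=\alpha_s(\mu)/4\pi$, $b=-\frac43T_FN_F$ and $t=ba=1/\ln(\mu^2/\Lambda^2)$, and expand in $1/b$ at fixed $t$. The order $1/b$ collects the terms $a^nN_F^{n-1}$ of both $C_S$ and $C_G$. A bubble chain with Euclidean momentum $k$, $k^2=K^2$, carries the coupling $1/(b\xi)$, where $\xi=\ln(K^2/\Lambda_V^2)$ and $\Lambda_V^2=e^{5/3}\Lambda^2$. We also write $L=\ln(Q^2/\Lambda_V^2)$.

The $1/b$ term is represented as a Borel integral $\int_0^\infty du\,e^{-u/t}\tilde C(u)$. Its imaginary part due to $u=1$, divided by $\pi$, defines the coefficients of the model:

$$\delta C_{X,i}=\frac{2C_F}{b}\,\frac{\Lambda_V^2}{Q^2}\,P_{X,i},\qquad X=S,G. \tag{2}$$

For an integral $\int d\xi$ over the chain virtuality, $\delta C$ is the residue at $\xi=0$ of the term of order $K^2/Q^2$. At $\mu=Q$, terms $L$, $1$ and $t$ in $P$ correspond to a double pole, a simple pole and a logarithmic branch point of $\tilde C$.

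In this normalization the known quark result is $P_{S,i}=P_{NS,i}+A_iL+B_i$. With $S_1=\sum_{j=1}^N1/j$, one has [2,3]

$$P_{NS,T}=N+4-4S_1-\frac2{N+1}-\frac4{N+2},\qquad P_{NS,L}=\frac{4N}{N+2}. \tag{3}$$

The pure-singlet terms follow from Eqs. (4.34) and (4.35) of the first paper in [5]. They are the moments $\int_0^1dz\,z^{N-1}$ of

$$\begin{aligned}
A_T(z)&=-3z\,[5(1-z)+2(1+z)\ln z],\\
A_L(z)&=\frac4{5z}\,[2-15z^2+10z^3+3z^5-15z^3\ln z],\\
B_T(z)&=-A_T\ln z-\frac3{5z}\,[2+25z^2-25z^3-2z^5+15z^2(1+z)\ln z],\\
B_L(z)&=-A_L\ln z+\frac4{75z}\,[17+75z^2-125z^3+33z^5+15(2+5z^3-3z^5)\ln z].
\end{aligned}\tag{4}$$

Our result for the gluon is

$$P_{G,i}=c_N\,P_{S,i}+t\,(R_iL+R_i'),\qquad c_N=\frac{3(N^2+N+2)}{N(N+1)(N+2)}, \tag{5}$$

where $R_i$ and $R_i'$ do not depend on $Q$ or $\mu$. In the colour decomposition $R_i=R_i^F+(C_A/C_F)R_i^A$,

$$R_i^F=-A_i\left[\frac3{N^2}+c_N\Big(\frac53-S_1\Big)\right]-\frac{576\,\delta_{iL}}{(N-1)(N+1)^2(N+2)^2(N+4)}. \tag{6}$$

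At $\mu=Q$ one has $tL=1-\frac53t$, so that

$$\tilde C_{G,i}(u)=\frac{2C_F}{b}\,e^{5u/3}\left[\frac{c_NA_i}{(1-u)^2}+\frac{c_N(P_{NS,i}+B_i)+R_i}{1-u}+O\big(\ln(1-u)\big)\right]. \tag{7}$$

The residues of the double pole are the moments of

$$\begin{aligned}
(c\otimes A_T)(z)&=-9z\,[25(1-z)+(12+13z)\ln z+2(1-z)\ln^2z],\\
(c\otimes A_L)(z)&=\frac{16}{5z}-18-156z+175z^2-\frac{21}5z^4-6z(12+17z)\ln z+36z^2\ln^2z .
\end{aligned}\tag{8}$$

The double pole is exact at order $1/b$, non-abelian graphs included. The simple pole is complete only in its $C_F$ part. We have not calculated $R_i^A$ or the branch-point coefficient $R_i'$. As in [1], identifying the ambiguity with the physical twist-4 term remains a model assumption.

To derive (5) we first count logarithms. With the coupling absorbed into the gluon field, the Yang–Mills action and the quark determinant are both of order $b$. The $1/b$ correction therefore has a single loop of chains, joined by Yang–Mills vertices and quark loops. For a target gluon of momentum $p$, every chain carries momentum $k$ or $k\pm p$, and $q$ enters only the quark loop that holds the photons.

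The $N$-th moment is a Taylor coefficient in $p$. Expanding the chains in $p$ produces higher powers of $1/\xi$ but no dependence on $Q$. Each quark loop becomes a Euclidean one-loop integral, with at most a simple pole in $\epsilon=(4-d)/2$, which its own ultraviolet or collinear counterterm removes.

For $K\ll Q$ the loop with the photons splits into two parts [9]. The hard part is $(Q^2)^{-\epsilon}$ times a Taylor series in $k$. The soft part contains only integer powers of $Q^2$. Each has at most a simple pole, so each power of $K^2/Q^2$ comes with at most one $\ln Q^2$. Taking the residue at $\xi=0$ cannot raise this power. Hence $P_G$ is at most linear in $L$ at fixed $t$.

The dependence on $t$ follows from evolution. At zeroth order in $1/b$,

$$\frac{d\Sigma_N}{d\ln\mu^2}=-t\,c_NG_N,\qquad \frac{dG_N}{d\ln\mu^2}=t\,G_N,\qquad \frac{dt}{d\ln\mu^2}=-t^2. \tag{9}$$

The splitting $g\to q\bar q$ survives in this limit because it is proportional to $N_F\alpha_s$. Now require (1) to be independent of $\mu$ at order $1/b$, and select the ambiguous terms proportional to $1/Q^2$. The $1/b$ corrections to (9) do not contribute to them, since they multiply zeroth-order coefficient functions, which depend on $Q$ only logarithmically. Therefore

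$$\frac{dP_S}{d\ln\mu^2}=0,\qquad \frac{dP_G}{d\ln\mu^2}=t\,(c_NP_S-P_G).$$

The general solution is $P_G=c_NP_S+t\,\phi(L)$. We have just shown that $\phi$ is linear, which proves (5).

To find $R^F$ we need the coefficient of $L$ at $C_A=0$. Furry's theorem leaves two classes of graphs. In the first, a single quark loop holds the photons, the target gluons and both ends of one chain. A $\ln Q^2$ can come only from the hard part of this loop. The abelian Ward identities at the two ends of the chain make that part $O(k^2)$. After integration with $d^4k/k^2$ it first contributes at $u=2$, so this class does not enter $R^F$.

In the second class, two chains join the box with the photons to a second box with the target gluons. As in the equivalent-photon method [10], the lower box enters only through its structure functions at virtuality $K^2$. A gluon, unlike a quark, has a longitudinal structure function at this order. The result thus cannot be read off from (4), and we need the response of the upper box to two separate tensors.

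We use Euclidean notation with $q^2=1$, $p^2=0$, $\omega=2p\cdot q$, $\hat l=\gamma\cdot l$ and $S(l)=\hat l/l^2$. The spin-$N$ part of a forward amplitude is

$$\begin{gathered}
\Pi_{\mu\nu}=F_T\,\omega^N\delta_{\mu\nu}+4F_2\,\omega^{N-2}p_\mu p_\nu+\dots,\\
p_\mu p_\nu\Pi_{\mu\nu}=\tfrac14F_L\,\omega^{N+2},\qquad \Pi_{\mu\mu}=(2F_T-F_L)\,\omega^N .
\end{gathered}\tag{10}$$

Here the $F_i$ denote moments, and the dots are terms with $q_\mu$ or $q_\nu$, fixed by current conservation. The Born term $\frac14{\rm tr}[\gamma_\mu S(q+p)\gamma_\nu\hat p]+(q\to-q)$ has $F_T=F_2=1$.

Let $C_Ff_i$ be the corresponding moments of the target, probed by the colour current. The target changes the colour-summed gluon propagator by $-(16\pi^2/b\xi)^2\,C_F\Theta_{\alpha\beta}/K^4$, where

$$\Theta_{\alpha\beta}=f_T\frac{(2p\cdot k)^N}{K^{2N}}\,\delta_{\alpha\beta}+4f_2\frac{(2p\cdot k)^{N-2}}{K^{2N-2}}\,p_\alpha p_\beta . \tag{11}$$

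Terms with $k_\alpha$ or $k_\beta$ drop out of the complete upper box.

Put $l'=l+k$, $h=l+q$ and $h'=l'+q$. The logarithm of the upper box comes from the region $K\ll l\ll Q$ of

$${\rm tr}[\gamma_\alpha S(l)\gamma_\nu S(h)\gamma_\beta S(h')\gamma_\mu S(l')]+{\rm tr}[\gamma_\mu S(h)\gamma_\nu S(l)\gamma_\alpha S(l')\gamma_\beta S(l)]. \tag{12}$$

Interchanging the soft and hard quark lines gives an equal contribution. Let $\lambda_{\mu\nu\alpha\beta}$ be the coefficient of $1/l^4$ in (12), expanded in this region and averaged over the direction of $l$. Using $-2T_FN_F=3b/2$, the logarithmic term of the amplitude is

$$\Pi_{\mu\nu}=\frac{3C_F}{2b}\int\frac{d\xi}{\xi^2}\,\ln\frac{Q^2}{K^2}\;\langle\Theta_{\alpha\beta}\lambda_{\mu\nu\alpha\beta}\rangle . \tag{13}$$

The brackets average over the direction of $k$, and we need the term of order $K^2$. For a polynomial $H$, the standard angular average is

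$$\langle(2p\cdot k)^nH(k)\rangle=\sum_{j\ge0}\frac{K^{2n+2j}}{4^j\,j!\,(n+j+1)!}\,(p\cdot\partial)^n\Box^jH(0). \tag{14}$$

In the first trace of (12), expansion of the hard propagators leaves bubble integrals with denominators $l^2l'^2$. The coefficient of the logarithm of a bubble is the average of its numerator over the cut $l^2=l'^2=0$. On the cut define

$$r=-2p\cdot l,\qquad r'=2p\cdot l',\qquad y=-2q\cdot l,\qquad y'=2q\cdot l',$$

so that $2p\cdot k=r+r'$, $h^2=1-y$ and $h'^2=1+y'$. Averaging over both the cut and $k$ amounts to averaging over all rotations of the pair $l,l'$. The only monomials that survive are

$$\langle r^mr'^{m'}y^{m'+j}y'^{m+j}\rangle=K^{2n+2j}\omega^n\,\frac{m!\,m'!}{(n+1)!}\;\frac{(m+j)!\,(m'+j)!}{j!\,(n+j+1)!}, \tag{15}$$

with $n=m+m'$ and $j\ge0$.

To see this, note that a rotation in the plane of $l$ and $l'$ multiplies them by opposite phases, which relates the exponents. Because $p$ is null, the average selects the harmonic of degree $n$ in $q$, which requires $j\ge0$. In a frame where $y=Kg$ and $y'=K\bar g$, with $g=q_1+iq_2$, this harmonic is proportional to $g^{m'-m}P_m^{(0,m'-m)}(2|g|^2-1)$ for $m'\ge m$. The variable $|g|^2$ is uniform on $[0,1]$, and the Rodrigues formula for the Jacobi polynomial gives the last fraction in (15) as the overlap.

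The normalization is fixed at $j=0$. There (14) sets $k\propto p$, and the cut reduces to $l=-xk$ with $x$ uniform on $[0,1]$. Thus

$$\langle(r+r')^ny^{m'}y'^m\rangle=\frac{(K^2\omega)^n}{n+1}\,\frac{m!\,m'!}{(n+1)!}.$$

Only one term of the binomial contributes to the left side, and (15) follows.

Summing (15), we find for a homogeneous polynomial $\Phi$ of degree $n$

$$\Big\langle\frac{\Phi(r,r')}{h^2h'^2}\Big\rangle=(K^2\omega)^n\int_0^1dx_1dx_2\,\Phi(-x_1x_2,\bar x_1\bar x_2)\,\big[1-(n+3)K^2x_2\bar x_2+O(K^4)\big], \tag{16}$$

where $\bar x=1-x$. Under the integral, $r+r'$ becomes $v=1-x_1-x_2$ and $r'-r$ becomes $s=x_1x_2+\bar x_1\bar x_2$. By symmetry, $x_2\bar x_2$ may be replaced by $(s-v^2)/2$. We therefore need only $I_m(n)=\int dx_1dx_2\,v^ns^m$ for even $n$. Integrating first over $x_1-x_2$ gives

$$\begin{gathered}
I_0(n)=\frac2{(n+1)(n+2)},\qquad I_1(n)=\frac2{(n+1)(n+4)},\\
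I_2(n)=\frac4{3(n+1)(n+6)}+\frac2{3(n+3)(n+4)} .
\end{gathered}\tag{17}$$

Label each contraction by the tensors applied to the photon and the gluon indices, in that order. On the cut, the numerators of the first trace are

$$\begin{aligned}
(\delta,\delta)&:\ 8(y+K^2)(y'-K^2), &\qquad (pp,\delta)&:\ -2W,\\
(pp,pp)&:\ -2rr'(\omega-r)(\omega+r'), &\qquad (\delta,pp)&:\ 2W,
\end{aligned}\tag{18}$$

where

$$W=r(\omega-r)y'+r'(\omega+r')y-rr'(2-y+y'-K^2)-K^2(\omega-r)(\omega+r').$$

By (15), a term containing $r$ but no $y'$ averages to zero, and so does one containing $r'$ but no $y$. We may therefore set $y=1$ and $y'=-1$ in $W$:

$$W\to\omega(1-K^2)(r'-r)-K^2\omega^2+r^2+r'^2+2K^2rr' .$$

In $(\delta,\delta)$, the factor $yy'$ acts as $-1$ on the $j=1$ term. For the rest we use $y'-y=h^2+h'^2-2$, where a single denominator gives $1/(N+1)^2$ by (15).

Let $D=(N-1)(N+1)(N+2)(N+4)$. Omitting the powers of $\omega$ and the factors $f_T$ and $4f_2$ of (11), the coefficients of $K^2$ are

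$$\begin{aligned}
(pp,\delta):\quad&2[I_0(N)-I_1(N)]=\frac{8(N-1)}D,\\
(pp,pp):\quad&\tfrac12[I_2(N-2)-I_0(N)]=\frac4D,\\
(\delta,\delta):\quad&4(N+3)[I_1(N)-I_0(N+2)]+\frac{16}{(N+1)^2}-16I_0(N)\\
&\qquad=-\frac{16(N-1)(N-2)}{(N+1)D},\\
(\delta,pp):\quad&(N+2)I_1(N)+(N-1)I_1(N-2)-NI_0(N)-(N+1)I_2(N-2)\\
&\qquad=-\frac{16}D .
\end{aligned}\tag{19}$$

In the second trace of (12) only $S(l')$ depends on $k$. For $l\ne0$ one has $\Box S(l)=-4\hat l/l^4$ and $\Box^2S(l)=0$. The $p_\alpha p_\beta$ term requires $j=2$ in (14), and so vanishes. The $\delta_{\alpha\beta}$ term requires $j=1$, and turns the three soft propagators into

$$\frac{2K^2f_T}{(N+1)(N+2)}\left[\frac{(2p\cdot l)^N\,\hat l}{(l^2)^{N+3}}+N\,\frac{(2p\cdot l)^{N-1}\,\hat p}{(l^2)^{N+2}}\right]. \tag{20}$$

Since $1/h^2$ is harmonic, $(2p\cdot l)^n/h^2$ averages to $(-\omega l^2)^n/(n+1)$. Tracing the square bracket with $\gamma_\mu S(h)\gamma_\nu$ then gives a $1/l^4$ coefficient of $-2\omega^{N+2}/(N+2)$ for the contraction with $p_\mu p_\nu$, and $-4\omega^N$ for that with $\delta_{\mu\nu}$.

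Adding the two traces, the photon contractions of $\langle\Theta\lambda\rangle$ at this order are $K^2\omega^{N+2}X$ and $K^2\omega^NY$, with

$$\begin{aligned}
X&=\left[\frac{8(N-1)}D-\frac4{(N+1)(N+2)^2}\right]f_T+\frac{16}D\,f_2,\\
Y&=-\left[\frac{16(N-1)(N-2)}{(N+1)D}+\frac8{(N+1)(N+2)}\right]f_T-\frac{64}D\,f_2 .
\end{aligned}\tag{21}$$

By (10), $F_L$ corresponds to $4X$ and $F_T$ to $(Y+4X)/2$. With $f_2=f_T+f_L$, the order $K^2/Q^2$ of (13) becomes

$$F_i=\frac{2C_F}b\int\frac{d\xi}{\xi^2}\,\frac{K^2}{Q^2}\ln\frac{Q^2}{K^2}\left[A_i\,f_T+\frac{48\,\delta_{iL}}D\,f_L\right], \tag{22}$$

where

$$A_T=-\frac{3N(N+3)}{(N+1)^2(N+2)^2},\qquad A_L=\frac{12(N^2+3N+8)}{(N+2)\,D}. \tag{23}$$

For a quark target $f_T=1$ and $f_L=0$. The expressions (23) are precisely the moments of $A_T(z)$ and $A_L(z)$ in (4), which were obtained from three-body phase space. This checks the calculation for all $N$, including sign and normalization.

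For a gluon target, the $f_i$ are the one-loop $\overline{\rm MS}$ gluon coefficient functions [11]:

$$f_T=-t\left[c_N\Big(\ln\frac{K^2}{\mu^2}-1-S_1\Big)+\frac3{N^2}\right],\qquad f_L=-\frac{12\,t}{(N+1)(N+2)} . \tag{24}$$

Their collinear pole multiplies the $d$-dimensional pure-singlet quark amplitude, and mass factorization removes this whole product. In (22) we now substitute

$$\ln\frac{K^2}{\mu^2}=\xi+\frac53-\frac1t,\qquad \frac{K^2}{Q^2}\ln\frac{Q^2}{K^2}=\frac{\Lambda_V^2}{Q^2}\,e^\xi\,(L-\xi).$$

For a linear function $f$, the residue of $e^\xi f(\xi)/\xi^2$ is $f(1)$. The coefficient of $L$ in $P_{G,i}$ is thus

$$c_NA_i-t\left\{A_i\left[\frac3{N^2}+c_N\Big(\frac53-S_1\Big)\right]+\frac{576\,\delta_{iL}}{(N+1)(N+2)\,D}\right\}. \tag{25}$$

The first term reproduces directly the double pole found from the renormalization group. The second proves (6).

We can now compare with the earlier treatments. The ansatz of [4] makes the ratio of the gluon to the pure-singlet coefficient proportional to $1/P_{gq}(N)$, that is, to $(N-1)N(N+1)/(N^2+N+2)$. This grows like $N$, whereas the ratio of the double poles is $c_N\simeq3/N$. If the ansatz is normalized at $N=2$, it overshoots the double pole by a factor 6.6 at $N=4$ and 16 at $N=6$. It also lacks the $1/z$ term in (8). No choice of the mass scale removes these differences.

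The first term of (5) has a simple form in $x$-space. The quark coefficient $P_S$ acts on

$$\Sigma(x)+3\int_x^1\frac{dz}z\,[z^2+(1-z)^2]\,G(x/z) \tag{26}$$

in place of $\Sigma(x)$. Its contribution to a moment is thereby multiplied by $1+c_NG_N/\Sigma_N$. The ratio of twist-4 to twist-2 moments, which is target independent in the argument of [1], therefore depends on the target in the singlet channel.

Since $c_2=1$, the momentum sum rule makes the double-pole contribution to the second moment the same for every hadron. In the units of (2) it is $\frac{13}{24}L$ for $F_2$ and $\frac34L$ for $F_L$. If gluons carry half of the momentum, setting $P_G=0$ misses half of it. In the higher moments, a doubling would require $G_N/\Sigma_N=1.8$, $2.5$ and $3.2$ for $N=4$, $6$ and $8$. With a gluon density softer than the quark one, this term cannot supply the factor missing in [1] at large $x$.

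At finite $N_F$ the ratio $c_N$ is modified. Let $\gamma$ be the one-loop evolution matrix of $(\Sigma_N,G_N)$. The argument following (9) then requires $(P_S,P_G)$, to leading logarithmic accuracy, to be a combination of the two left eigenvectors $(1,\rho)$ of $\gamma$, each with its own power of $\alpha_s(\mu)$. Here

$$\gamma_{GS}\,\rho^2+(\gamma_{SS}-\gamma_{GG})\,\rho-\gamma_{SG}=0 . \tag{27}$$

Neither root vanishes, so $P_G=0$ is not preserved under a change of scale. The positive root tends to $c_N$ at large $N_F$ and equals 1 at $N=2$ for every $N_F$. It is the natural replacement for $c_N$ in a fit. The weight of the other eigenvector is not fixed by this argument, and need not be small in three-flavour QCD.

In summary, the first infrared renormalon of the gluon coefficient functions is a double pole at order $1/N_F$, with the residues (8). The $C_F$ part of the simple pole is given by (6) and (7). These results replace the assumptions about $P_G$ made in [1] and [4] by a calculation of its leading singularity. The non-abelian constant $R_i^A(N)$ is the one quantity still needed to complete the pole part.
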